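\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{\textsc{#1}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Finite-time rupture without slip]{Non-Newtonian thin-film equations in two dimensions: self-similar solutions and finite-time rupture without slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strongly shear-thickening film driven by surface tension alone can rupture in finite time, even if it does not slip on the substrate. More precisely, we consider
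\[
\partial_tu+\dv\bigl(u^n|\nabla\Delta u|^{\alpha-1}\nabla\Delta u\bigr)=0
\]
on a disc with no-flux boundary conditions. For the no-slip mobility $n=\alpha+2$, and also for every fixed $n\geq2$, there are smooth positive initial values whose solution reaches zero in finite time, provided that $\alpha>0$ is small enough. Such initial values exist arbitrarily close to the flat film in the energy norm. The singularity is self-similar of the second kind and ends in a cusp. We obtain its profile by a singular perturbation of an explicit piecewise solution for $\alpha=0$, and we localise it by relative-energy estimates and a topological argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the loss of positivity in the fourth-order problem
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_tu+\dv\bigl(u^n\Psi(\nabla\Delta u)\bigr)=0,&t>0,\ x\in\Omega,\\
\nabla u\cdot\mathbf n=u^n\Psi(\nabla\Delta u)\cdot\mathbf n=0,&t>0,\ x\in\partial\Omega,\\
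u(0,x)=u_0(x),&x\in\Omega,
\end{cases}
\qquad \Psi(z)=|z|^{\alpha-1}z.
\end{equation}
Here $\Omega\subset\R^2$ is a disc centred at the origin, with outer normal $\mathbf n$, and $u$ is the height of a film of power-law fluid. The parameters are the flow-behaviour exponent $\alpha>0$ and the mobility exponent $n>0$.

Gladbach, Jansen and Lienstromberg \cite{GJL} showed that the one-dimensional equation is a gradient flow as long as the film is positive, and that films of low energy stay positive and lift off. Since there is no comparison principle, the basic question behind these results is whether a positive film can touch the substrate at all. The Newtonian theory suggests that a sufficiently degenerate mobility prevents this, and the no-slip mobility is commonly expected to be degenerate enough. We show that, in the physical dimension, both expectations fail for strongly shear-thickening fluids.

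\subsection{Physical background and main assumptions}
Problem \eqref{eq:PDE} is the lubrication model for a fluid whose viscosity is proportional to the power $\frac1\alpha-1$ of the strain rate \cite{King,AG}. The no-slip condition at the substrate gives $n=\alpha+2$. Except in the appendix, we assume
\[
0<\alpha<1,\qquad 2\leq n\leq N,
\]
where $N\geq3$ is arbitrary but fixed. Thus the fluid is shear-thickening, and the no-slip case is included. There is no destabilising potential and no forcing. Mass is conserved, and the energy $E[u]=\frac12\int_\Omega|\nabla u|^2\dd x$ satisfies
\[
E[u(t)]+\int_0^t\int_\Omega u^n|\nabla\Delta u|^{\alpha+1}\dd x\dd t'=E[u_0].
\]

\subsection{Main results of the paper}
There is $\alpha_0=\alpha_0(N)>0$ such that the following holds for all $0<\alpha<\alpha_0$ and $2\leq n\leq N$.
\begin{itemize}
\item The equation has a positive radial self-similar solution on $(-\infty,0)\times\R^2$ which converges to a multiple of $|x|^\gamma$ as $t\nearrow0$, for some $\gamma\in(0,\frac1{2n+1})$ (Theorem \ref{thm:profile}).
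\item There are smooth positive initial values for which the unique positive solution to \eqref{eq:PDE} ruptures at a finite time $T$, with
\[
u(t,x)\asymp\bigl(|x|+(T-t)^{1/\sigma}\bigr)^\gamma,\qquad \sigma=1+3\alpha-(n+\alpha-1)\gamma .
\]
These initial values are $H^1$-dense among all smooth positive radial functions (Theorem \ref{thm:main}).
\end{itemize}
In particular, \emph{no-slip films of arbitrarily small energy can rupture}. The dimension matters: on an interval, small energy excludes rupture \cite{GJL}, and so does the condition $n\geq5\alpha+3$ (Proposition \ref{prop:1d}).

The number $\alpha_0$ comes from a compactness argument and is not explicit. We make no claim about the Newtonian case $\alpha=1$. Our initial values are selected by adjusting finitely many parameters, and we do not prove that the singularity is stable.

\subsection{Formal derivation of the rupture mechanism}
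As $\alpha\to0$, the constitutive law turns into a bound on the flux. Its modulus cannot exceed $u^n$, and the pressure $-\Delta u$ is locally constant where the bound is not attained. We call such a region a \emph{facet}.

The limiting profile has three parts. At the centre is a sinking paraboloid. It is surrounded by a second, almost harmonic facet, and this in turn by a tail in which liquid flows inwards at the maximal rate. The flux has to be maximal at both ends of the second facet. This is possible because radial harmonic functions in the plane grow only logarithmically, so that the required flux, which grows linearly, catches up with the bound $u^n$ a second time. A smooth junction with the tail then selects $\gamma$.

\subsection{Related results}\leavevmode

\topic{Positivity and rupture.} For the one-dimensional Newtonian equation, positivity is preserved if $n\geq4$ \cite{BF}, and even if $n\geq\frac72$ \cite{BBDK,BBD}. For higher dimensions see \cite{DGG}. With pressure boundary conditions, finite-time rupture occurs for $n<\frac12$ \cite{BBD}, and pinch-off in finite or infinite time occurs for $n=1$ \cite{CENV}. Rupture by van der Waals forces is proved in \cite{CK}.

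The result closest to ours is due to Hilder and Jansen \cite{HJ}. They prove stable finite-time rupture, with a parabolic final profile, for the unforced one-dimensional Newtonian equation with $0<n<1$. They also review formal asymptotics of King and Bowen that predict rupture for $n<2$. We are not aware of an earlier proof of unforced rupture for a no-slip mobility, for any rheology.

\topic{Power-law films.} One-dimensional weak solutions are constructed in \cite{AG,GJL}, and the stability of flat films is studied in \cite{JLN}. Self-similar rupture of power-law films under intermolecular attraction is investigated in \cite{DKM}.

\topic{Methods.} Focusing solutions of the second kind go back to the porous-medium equation \cite{ArG}. They were computed for the healing of holes in Newtonian films in \cite{Zheng}. A shooting method yields self-similar lifting in \cite{CKV}. Facets are familiar from fourth-order total variation flows \cite{GG}. The reduction of a blow-up construction to finitely many unstable directions is taken from \cite{BK,MZ}; as in \cite{MRRS}, we do not need to count these directions.

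\subsection{Outline of the paper}
Section \ref{sec:zero} analyses the profile equation for $\alpha=0$, and Section \ref{sec:profile} solves it for small $\alpha>0$. In Section \ref{sec:energy} we truncate the mobility and compare solutions on the disc with the self-similar solution. Section \ref{sec:rupture} proves rupture. Appendix \ref{app} contains the one-dimensional positivity result.

\subsection{Notation}
We put $p=\alpha+1$ and $B_r=\{|x|<r\}$. Radial functions and vector fields are identified with functions of the radius. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$. The positive constants $C$ and $c_0$ may change from line to line.

Let $W^3_{p,B}=\{u\in W^3_p(\Omega);\ \nabla u\cdot\mathbf n=0\text{ on }\partial\Omega\}$. A \emph{weak solution} on $[t_0,t_1]$ with bounded mobility $m$ is a function $u\in C([t_0,t_1];H^1(\Omega))\cap L_p((t_0,t_1);W^3_{p,B})$ such that
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\phi\dd x=\int_\Omega m\Psi(\nabla\Delta u)\cdot\nabla\phi\dd x,\qquad\phi\in W^1_p(\Omega).
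\]
For a \emph{positive weak solution} to \eqref{eq:PDE} we take $m=u^n$ and require $u$ to be bounded above and below by positive constants. On half-open time intervals these conditions are imposed on compact subintervals. As usual, energy identities in this class are justified by averaging in time.

\section{Self-similar profiles for the limit problem}\label{sec:zero}

\subsection{The profile equation}
Let $\gamma,c>0$, set $\Sigma(g)=1+3\alpha-(n+\alpha-1)g$, and assume $\sigma=\Sigma(\gamma)>0$. The function
\begin{equation}\label{eq:U}
U(t,x)=\rho^\gamma H(|x|/\rho),\qquad\rho=(-c\sigma t)^{1/\sigma},\quad t<0,
\end{equation}
solves the thin-film equation if
\begin{equation}\label{eq:profile}
\xi H^n\Psi\bigl((\Delta H)'\bigr)=-cF,\qquad F(\xi)=\int_0^\xi(rH'-\gamma H)\,r\dd r.
\end{equation}
We use the scale-invariant variables
\[
g=\frac{\xi H'}H,\quad h=\frac{\xi^2\Delta H}H,\quad k=\frac F{\xi^2H},\quad\kappa=\frac{H^{n+\alpha-1}}{c\,\xi^{1+3\alpha}},\quad\mu=-\frac{\xi^3(\Delta H)'}H,\quad Q=\frac k\kappa,
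\]
and call $X=(g,h,k,\kappa)$ the \emph{state}. A dot denotes the derivative with respect to $\ell=\log\xi$. Every positive function $H$ satisfies
\begin{equation}\label{eq:system}
\dot g=h-g^2,\qquad\dot h=(2-g)h-\mu,\qquad\dot k=g-\gamma-(2+g)k,\qquad\dot\kappa=-\Sigma(g)\kappa,
\end{equation}
and \eqref{eq:profile} is the closure relation $\mu=\Psi^{-1}(Q)$. Define the following functions of $g$:
\[
\beta=2+g-\Sigma,\quad k_*=\frac{g-\gamma}\beta,\quad\Gamma=\frac{\Sigma k_*}{k_*'},\quad h_*=g^2-\Gamma,\quad\mu_*=(2-g)g^2-\Gamma\,(2-3g+\Gamma').
\]
For $S=k_*(g)-k$ and $R=h-h_*(g)$, system \eqref{eq:system} gives
\begin{equation}\label{eq:chain}
\dot Q=\frac\beta\kappa S,\qquad\dot S=k_*'R-(2+g)S,\qquad\dot R=\mu_*(g)-\mu+(2-g-h_*')R.
\end{equation}

\emph{In the rest of this section $\alpha=0$.} Then
\[
Q=\frac{cF}{\xi H^n},\qquad k_*=\frac{g-\gamma}{1+ng},\qquad\Gamma=\frac{(g-\gamma)(1+ng)(1-(n-1)g)}{1+n\gamma}.
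\]
Facets correspond to $\mu=0$. The tail is the curve $Q=1$, $S=R=0$, along which $\dot g=-\Gamma(g)$ and $\mu=\mu_*(g)$.

\subsection{The two facets}

\begin{lemma}\label{lem:core0}
Let $0<\gamma\leq\frac1{2n+1}$ and $H=1+\xi^2$. Then $Q$ has exactly two critical points in $(0,\infty)$: a negative minimum, followed by a non-degenerate positive maximum at a point $\xi_1$ with $\frac3{2n-3}<\xi_1^2<4$. If $c=c_*$ is chosen such that $Q(\xi_1)=1$, then $Q>-\frac35$ everywhere.
\end{lemma}

\begin{proof}
Put $z=\xi^2$ and $z_0=\frac{2\gamma}{2-\gamma}<\frac1{2n}$. Then $Q$ is a positive multiple of $f(z)=\sqrt z\,(z-z_0)(1+z)^{-n}$. The derivative $f'$ has the sign of
\[
-(2n-3)z^2+\bigl(3+(2n-1)z_0\bigr)z-z_0,
\]
which is negative at $0$, positive at $\frac3{2n-3}$ and negative at $4$. Finally, $f>-0.4z_0^{3/2}$, whereas $f(3z_0)\geq2\sqrt3e^{-3/2}z_0^{3/2}>0.7z_0^{3/2}$.
\end{proof}

We fix $c=c_*$ in this section. At $\xi_1$ the paraboloid has $S=0$, $R<0$ and
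\begin{equation}\label{eq:first}
g=g_1:=\frac{2\xi_1^2}{1+\xi_1^2}\in\Bigl(\frac3n,2\Bigr),\qquad k=\kappa=k_1:=\frac{g_1-\gamma}{1+ng_1}\in\Bigl[\frac5{8n},\frac1n\Bigr].
\end{equation}
For $0<B\leq1$, let $H_B$ be the $C^1$-function which equals $1+\xi^2$ for $\xi\leq\xi_1$ and
\[
H_B=1+\xi_1^2+A\log(\xi/\xi_1)+B(\xi^2-\xi_1^2),\qquad A=2\xi_1^2(1-B),
\]
for $\xi\geq\xi_1$. Consider its state at $\xi_2=\xi_1e^L$, $L>0$, and put $a=g-\frac h2=A/H_B$. The values of $g$ and $h$ are characterised by
\begin{equation}\label{eq:BL}
\frac B{1-B}=\frac h{2a}e^{-2L},\qquad L+\frac1{g_1}+\frac h{4a\xi_1^2}e^{-2L}=\frac{1-h/4}a.
\end{equation}
The values of $k$ and $\kappa$ are
\begin{equation}\label{eq:kf}
k^f=\frac{2+\gamma}4\Bigl(g-\frac h4-\frac a2e^{-2L}\Bigr)-\frac\gamma2,\qquad\kappa^f=k_1\Bigl(\frac{(1-B)g_1}a\Bigr)^{n-1}e^{-L}.
\end{equation}
To see the first formula, note that $F-\xi^2H\bigl[\frac{2+\gamma}4(g-\frac h4)-\frac\gamma2\bigr]$ has the derivative $\frac{2+\gamma}{16}\xi^4(\Delta H)'$. It therefore equals $-\frac{2+\gamma}8\xi_1^2A$ on the second facet.

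\subsection{Matching with the tail}
We parametrise $\gamma$ and the initial point of the tail by $g_2\in(0,\frac1{2n+1}]$ and $\theta\in[\frac1{10},\frac23]$. With $\Theta=(1+ng_2)(1-(n-1)g_2)\geq\frac34$, set
\begin{equation}\label{eq:param}
h_2=(1-\theta)g_2^2,\qquad k_2=\frac{\theta g_2^2}{\Theta+n\theta g_2^2},\qquad\gamma=g_2-(1+ng_2)k_2.
\end{equation}
Then $k_*(g_2)=k_2$ and $\Gamma(g_2)=\theta g_2^2$. Hence $X_2=(g_2,h_2,k_2,k_2)$ lies on the tail.

\begin{lemma}\label{lem:signs}
For these parameters the following holds.
\begin{itemize}
\item[(i)] $\frac23g_2<\gamma<g_2$, and $\mu_*>0$ on $[\gamma,g_2]$.
\item[(ii)] For $(g,h)$ near $(g_2,h_2)$, equations \eqref{eq:BL} have a unique solution $B\in(0,1)$, $L>0$. It depends continuously on all parameters.
\item[(iii)] Let $(g,h)=(g_2,h_2)$. Then $k^f>k_2$ if $\theta=\frac1{10}$, and $k^f<k_2$ if $\theta=\frac23$.
\item[(iv)] Let $(g,h)=(g_2,h_2)$. Then $\kappa^f>k_2$ if $g_2=\frac1{2n+1}$, and $\kappa^f<k_2$ if $g_2=g_-$, where $g_-=g_-(N)>0$ is small.
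\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i)} Since $(n-1)g_2<\frac12$ and $g_2\leq\frac15$, we have $g_2-\gamma\leq2\theta g_2^2<\frac13g_2$. For $g\in(\gamma,g_2]$, the logarithmic derivative of $\Gamma/g^2$ is at least $\frac1{g-\gamma}-\frac3g>0$. Hence $0\leq\Gamma\leq\frac23g^2$. The function
\[
\frac{\Gamma}{g-\gamma}=\frac{1+g-n(n-1)g^2}{1+n\gamma}
\]
and its derivative are both at most $1$, so that $\Gamma'\leq1+g$. Thus $\mu_*\geq(2-g)g^2-\frac23g^2(3-2g)=\frac13g^3$.

\step{(ii)} From now on we write $g,h$ for $g_2,h_2$. We have
\[
\frac h{2a}\leq\frac59g,\qquad\frac1{2\xi_1^2}<\frac1{g_1}<\frac1{6g},\qquad\frac1g\leq\frac{1-h/4}a\leq\frac1g+\frac59(1-\theta).
\]
So the coefficient of $e^{-2L}$ in the second equation of \eqref{eq:BL} is less than $\frac1{10}$. Its left-hand side has positive derivative for $L\geq0$ and is smaller than $\frac1g$ at $L=0$. This gives (ii), together with
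\begin{equation}\label{eq:L}
4\leq\frac4{5g}\leq L\leq\frac1g+\frac59(1-\theta)-\frac1{g_1},\qquad e^{-2L}\leq0.002g,\qquad(n-1)\log(1-B)\geq-0.001.
\end{equation}

\step{(iii)} Put $x=ng\leq\frac{1-g}2$. By \eqref{eq:kf} and \eqref{eq:param},
\[
4(k^f-k_2)=g^2-k_2(2-2x+g+xg)-(2+\gamma)\Bigl(\frac h4+\frac a2e^{-2L}\Bigr).
\]
For $\theta=\frac1{10}$ this is at least $g^2(1-\frac4{15}-2.2\cdot0.226)>0$. For $\theta=\frac23$ it is less than
\[
\frac56g^2-k_2(2-2x+g+xg)=-\frac{k_2}4\Bigl(3-8x+5x^2-g-\frac{13}3xg\Bigr).
\]
The last bracket decreases in $x\leq\frac12$. At $x=\frac{1-g}2$ it equals $\frac1{12}(3-20g+41g^2)>0$.

\step{(iv)} By \eqref{eq:first}, \eqref{eq:kf} and \eqref{eq:L}, we have $\log(\kappa^f/k_2)\leq C\log\frac1g-\frac4{5g}$, which is negative for small $g$.

Now let $g=\frac1{2n+1}$. Then $k_2\leq\frac\theta{(3n+1)(n+2)}\leq\frac\theta{14n}$, and so $k_1/k_2\geq\frac{35}{4\theta}$. Moreover $a\leq g$, and $(n-1)\log g_1+\frac1{g_1}$ is increasing for $g_1\geq\frac3n$. Therefore
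\[
\log\frac{\kappa^f}{k_2}\geq\log\frac{35}{4\theta}-\frac59(1-\theta)+(n-1)\log\Bigl(6+\frac3n\Bigr)-\frac53n-1.001.
\]
The right-hand side decreases in $\theta$, and $(n-1)\log(1+\frac1{2n})\geq\frac15$. Since $\log6>\frac53$, we conclude that
\[
\log\frac{\kappa^f}{k_2}\geq\log\frac{105}8+(n-1)\log6-\frac53n-0.987\geq\log\frac{315}4-4.321>0.04.\qedhere
\]
\end{proof}

These signs will produce a matching. The next lemma shows that every matching respects the bound on the flux.

\begin{lemma}\label{lem:admissible}
If the state of $H_B$ at $\xi_2$ equals $X_2$, then $0<Q<1$ on $(\xi_1,\xi_2)$.
\end{lemma}

\begin{proof}
On the second facet $h>0$ and $g<2$, because $2H_B-\xi H_B'=2+2A\log(\xi/\xi_1)$. Hence $\ddot g=(2-g)h>0$ at every zero of $\dot g$. As $\dot g(\xi_2)<0$, the function $g$ is strictly decreasing on $[\xi_1,\xi_2]$. In particular $F'=\xi H_B(g-\gamma)>0$, which gives $Q>0$.

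At both end points $Q=1$ and $S=0$. In addition $R(\xi_1+)<0$, $R(\xi_2)=0$ and $\dot R(\xi_2)=\mu_*(g_2)>0$. By \eqref{eq:chain}, $Q<1$ near both end points.

Suppose that $Q\geq1$ at an interior point. Then $Q$ has three interior critical points, so $S$ has five zeros in $[\xi_1,\xi_2]$. We apply Rolle's theorem to \eqref{eq:chain}, with integrating factors. It yields four interior zeros of $R$, in addition to $\xi_2$, and then four interior zeros of $\mu_*(g)$. So $\mu_*$ has four distinct zeros in $(g_2,\infty)$.

Now $\mu_*$ is a polynomial of degree five with negative leading coefficient, and $\mu_*(g_2)>0$. Hence its fifth zero lies in $(g_2,\infty)$ as well, and $\mu_*$ is convex on $(-\infty,g_2]$. Since $\Gamma$ vanishes at $-\frac1n$ and at $\gamma$, convexity at the points $-\frac1n<0<\gamma$ gives
\[
\frac{1+n\gamma}\gamma\mu_*(0)\leq n\mu_*\bigl(-\tfrac1n\bigr)+\frac{\mu_*(\gamma)}\gamma=\frac{2n+1}{n^2}+(2-\gamma)\gamma<2.
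\]
But the left-hand side equals $2+\frac{1-\gamma}{1+n\gamma}>2$, a contradiction.
\end{proof}

\section{Self-similar solutions for small flow-behaviour exponents}\label{sec:profile}

We return to $\alpha>0$ and keep the definitions \eqref{eq:param} and those of $\xi_1$, $c_*$ and $H_B$. The parameters range over the compact set
\[
2\leq n\leq N,\qquad g_-\leq g_2\leq\tfrac1{2n+1},\qquad\tfrac1{10}\leq\theta\leq\tfrac23,
\]
and all estimates are uniform on this set. We first resolve the transition layers at $\xi_2$ and $\xi_1$.

\begin{lemma}[The tail]\label{lem:tail}
There is $\delta_0\in(0,1)$ such that, for small $\alpha$, system \eqref{eq:system} with $\mu=\Psi^{-1}(Q)$ has a solution $X^+$ on $[-\delta_0,\infty)$ that depends continuously on $(g_2,\theta)$ and has the following properties.
\begin{itemize}
\item[(i)] As $\ell\to\infty$, we have $g\to\gamma$ exponentially, $h\to\gamma^2$ and $\mu\to(2-\gamma)\gamma^2$.
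\item[(ii)] As $\alpha\to0$, we have $X^+(0)\to X_2$ and $\int_{-\delta_0}^0|\mu|\dd\ell\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i) Forward in $\ell$.} For $0<\kappa\leq k_2$ let $\bar g=k_*^{-1}(\kappa)$, and indicate evaluation at $\bar g$ by a bar. By Lemma \ref{lem:signs}(i), the quantities $\bar\mu_*$, $\bar\beta$, $\bar k_*'$ and $\bar\Sigma$ lie between positive constants for small $\alpha$. Define $\epsilon$ and $y=(y_0,y_1,y_2)$ by
\[
\epsilon^3=\frac{\alpha\kappa}{\bar\beta\bar k_*'\bar\mu_*},\qquad\mu=\bar\mu_*e^{y_0},\qquad S=\bar k_*'\bar\mu_*\epsilon^2y_1,\qquad R=\bar\mu_*\epsilon y_2.
\]
The state is recovered from $(\kappa,y)$ by $k=\kappa\mu^\alpha$, $g=k_*^{-1}(k+S)$ and $h=h_*(g)+R$. For $|y|\leq1$ we have $g=\bar g+O(\epsilon^2)$, and the logarithmic $\ell$-derivatives of $\epsilon$, $\bar\mu_*$ and $\bar k_*'$ are bounded. Since $Q=\mu^\alpha$, equations \eqref{eq:chain} become
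\[
\epsilon\dot y_0=\mu^{-\alpha}y_1+O(\epsilon),\qquad\epsilon\dot y_1=y_2+O(\epsilon),\qquad\epsilon\dot y_2=1-e^{y_0}+O(\epsilon),
\]
where the errors are estimated in $C^1$ with respect to $y$.

We take $\tau=\int_\kappa^{k_2}(\epsilon\bar\Sigma\kappa)^{-1}\dd\kappa\in[0,\infty)$ as independent variable. Then $\epsilon\dot\tau=1+O(\epsilon^2)$, so that
\[
\partial_\tau y=\mathbb Ay+\mathcal R(\tau,y),\qquad\mathbb Ay=(y_1,y_2,-y_0).
\]
Here $\mathcal R(\tau,0)=O(\epsilon)$, and $\mathcal R$ has Lipschitz constant $O(\delta+\alpha^{1/3})$ on $\{|y|\leq2\delta\}$. The matrix $\mathbb A$ has the eigenvalue $-1$, with eigenvector $\mathbf e=(1,-1,1)$, and the eigenvalues $e^{\pm i\pi/3}$. Let $P_s$ and $P_u$ be the stable and unstable projections. For a small fixed $\delta$ and all small $\alpha$, the equation
\[
y(\tau)=-\delta e^{-\tau}\mathbf e+\int_0^\tau e^{(\tau-r)\mathbb A}P_s\mathcal R(r,y)\dd r-\int_\tau^\infty e^{(\tau-r)\mathbb A}P_u\mathcal R(r,y)\dd r
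\]
has a unique solution with $\sup|y|\leq2\delta$, by the contraction principle. It satisfies $|y(0)+\delta\mathbf e|\leq\frac\delta2$. Continuity in the parameters follows from uniqueness and the Arzel\`a--Ascoli theorem.

Since $\mathcal R(\tau,0)\to0$ as $\tau\to\infty$, the integral equation gives $\limsup|y|\leq\frac12\limsup|y|$. Hence $y\to0$. We let $\ell=0$ correspond to $\tau=0$. Then $\kappa$ decays exponentially in $\ell$ and $g-\gamma=O(\kappa^{2/3})$. This proves (i). Clearly $X^+(0)\to X_2$ as $\alpha\to0$.

\step{(ii) Backward in $\ell$.} At $\ell=0$ we have $\mu\leq e^{-\delta/2}\bar\mu_*$, $S>0$ and $R<0$. As long as $0<Q\leq Q(0)$, we have $0<\mu\leq\mu(0)$, so the state moves with bounded speed. For $\delta_0$ small, independently of $\alpha$, this gives $Q\geq\frac12$ and $\mu_*(g)-\mu\geq c_0$ for $-\delta_0\leq\ell\leq0$. Integrating \eqref{eq:chain} backwards, we find
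\[
R\leq-c_0|\ell|,\qquad S\geq c_0\ell^2,\qquad Q\leq Q(0)-c_0|\ell|^3.
\]
So the condition $0<Q\leq Q(0)$ persists on $[-\delta_0,0]$, and $\mu=Q^{1/\alpha}\leq C\exp(-c_0|\ell|^3/\alpha)$ there.
\end{proof}

Next, fix a small $\delta_1>0$ and put $\xi_m=\xi_1+\delta_1$. Let $\chi_0\colon\R\to[0,1]$ be Lipschitz, equal to $1$ on $[0,5]$ and to $0$ outside $(-\frac12,6)$. For $|c/c_*-1|\leq\delta_1$ we solve
\begin{equation}\label{eq:core}
\Delta H=P,\qquad P'=-\chi_0(P)\Psi^{-1}\Bigl(\frac{cF}{\xi H^n}\Bigr),\qquad H(0)=1,\quad H'(0)=0,\quad P(0)=4.
\end{equation}
This is a Volterra system with locally Lipschitz nonlinearity. Since $-\frac12\leq P\leq6$, we have $H\geq1-\xi^2/8\geq\frac14$ on $[0,\xi_m]$. So the solution exists on this interval and depends continuously on the parameters.

\begin{lemma}[The core]\label{lem:core}
Let $(H_j,P_j)$ solve \eqref{eq:core} with $\alpha_j\to0$ and $(n_j,\gamma_j,c_j)\to(n,\gamma,c)$.
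\begin{itemize}
\item[(i)] If $c<c_*$, then $P_j(\xi_m)\to4$.
\item[(ii)] If $c\geq c_*$ and $P_j(\xi_m)\to4B>0$, then $c=c_*$, $B\leq1$ and $H_j\to H_B$ in $C^1([0,\xi_m])$. Moreover, $\chi_0(P_j)\equiv1$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The $H_j$ are bounded in $C^2$, so it suffices to consider subsequences with $H_j\to H$ in $C^1$. The arguments $Q_j$ of $\Psi^{-1}$ in \eqref{eq:core} then converge uniformly to $Q=cF/(\xi H^n)$. This is a $C^1$-function whose derivative is bounded independently of $\delta_1$. On compact subsets of $\{|Q|<1\}$ we have $P_j'\to0$ uniformly. Hence $H=1+\xi^2$ up to the first point $\xi_c$ at which $|Q|=1$. If $c<c_*$, there is no such point by Lemma \ref{lem:core0}, and (i) follows.

If $c\geq c_*$, the same lemma gives $Q(\xi_c)=1$ and $\xi_1-C\sqrt{\delta_1}\leq\xi_c\leq\xi_1$. Thus $Q\geq\frac12$ on $I=[\xi_c-\delta_1,\xi_m]$, and $P_j$ decreases on $I$ from $4+o(1)$ to $4B+o(1)$. Consequently $\chi_0(P_j)\equiv1$ and $\int_IQ_j^{1/\alpha_j}\dd\xi\leq5$, which forces $Q\leq1$. Therefore $Q'(\xi_c)=0$, that is, $\xi_c=\xi_1$ and $c=c_*$.

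Since $\Delta H\leq4$, the limit satisfies $R\leq R(\xi_1-)+C\delta_1<0$ on $(\xi_1,\xi_m]$. By \eqref{eq:chain} with $\alpha=0$, we have $S<0$ and $Q<1$ there. Hence $\Delta H=4B$ on $(\xi_1,\xi_m]$.
\end{proof}

We use the Poincar\'e--Miranda theorem: a continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for every $i$, its $i$-th component is non-negative on one of the two $i$-th faces and non-positive on the other.

\begin{theorem}\label{thm:profile}
There is $\alpha_0=\alpha_0(N)\in(0,1)$ such that, for $0<\alpha<\alpha_0$ and $2\leq n\leq N$, equation \eqref{eq:profile} with $c=1$ has a positive radial solution $H\in C^3(\R^2)$ for some $\gamma\in(0,\frac1{2n+1})$. The function $b=(\Delta H)'$ has finitely many zeros, and there is $H_\infty>0$ such that, as $\xi\to\infty$,
\begin{equation}\label{eq:asymp}
\bigl(H,\ \xi H',\ \xi^2\Delta H,\ \xi^3b\bigr)\,\xi^{-\gamma}\longrightarrow H_\infty\bigl(1,\ \gamma,\ \gamma^2,\ -(2-\gamma)\gamma^2\bigr).
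\end{equation}
\end{theorem}

\begin{proof}
\textbf{(i) The shooting map.} Consider the five-dimensional box of parameters
\[
(d_1,d_2,\theta,g_2,c/c_*)\in[-\delta_2,\delta_2]^2\times\bigl[\tfrac1{10},\tfrac23\bigr]\times\bigl[g_-,\tfrac1{2n+1}\bigr]\times[1-\delta_1,1+\delta_1].
\]
Let $B,L,k^f,\kappa^f$ be given by \eqref{eq:BL} and \eqref{eq:kf} with $(g,h)=(g_2+d_1,h_2+d_2)$. We fix $\delta_2$ so small that the strict inequalities in Lemma \ref{lem:signs}(iii) and (iv) persist.

Let $X^-$ be the state at $\xi_m$ of the solution to \eqref{eq:core}, and put $\Phi=P(\xi_m)-4B$. For small $\alpha$, Lemma \ref{lem:core} shows that $\Phi>0$ if $c/c_*=1-\delta_1$ and $\Phi<0$ if $c/c_*=1+\delta_1$. It also shows that, uniformly on $Z=\{\Phi=0\}$, the cut-off $\chi_0$ is inactive and $X^-$ differs by $o(1)$ from the state of $H_B$ at $\xi_m$.

Let $\mathcal F^\ell$ be the flow of \eqref{eq:system} with the truncated closure
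\[
\mu=\max\{-\alpha,\min\{\Psi^{-1}(Q),\alpha\}\}.
\]
As $\alpha\to0$, it converges locally uniformly to the flow with $\alpha=\mu=0$. On $Z$ we define
\[
\mathcal M=\mathcal F^{\log(\xi_2/\xi_m)}(X^-)-\mathcal F^{\delta_0}\bigl(X^+(-\delta_0)\bigr),\qquad\xi_2=\xi_1e^L.
\]
By Lemma \ref{lem:tail}(ii) and Gronwall's lemma, the second term is $X_2+o(1)$. Hence, uniformly on $Z$,
\begin{equation}\label{eq:M}
\mathcal M=(d_1,\ d_2,\ k^f-k_2,\ \kappa^f-k_2)+o(1).
\end{equation}

\step{(ii) Existence of a zero.} For small $\alpha$, the component $\mathcal M_i$ has opposite signs on the intersections of $Z$ with the two $i$-th faces. By Tietze's theorem we extend it first to these faces, keeping the signs, and then to the box. The Poincar\'e--Miranda theorem gives a zero of $(\mathcal M,\Phi)$, which necessarily lies in $Z$. The truncated flow then connects $X^-$ at $\xi_m$ to $X^+(-\delta_0)$ at $\xi_2e^{-\delta_0}$.

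\step{(iii) Removal of the truncation.} Take any sequence of such zeros with $\alpha\to0$ and convergent parameters. By \eqref{eq:M}, the limit satisfies the hypothesis of Lemma \ref{lem:admissible}. So $Q$ eventually stays in a compact subset of $(0,1)$ on $[\xi_m,\xi_2e^{-\delta_0}]$, and $Q^{1/\alpha}<\alpha$ there. Thus the truncation is inactive for all small $\alpha$, and the three pieces form a solution to \eqref{eq:profile}. Lemma \ref{lem:tail}(i) gives \eqref{eq:asymp}. Multiplying $H$ by a constant, we achieve $c=1$.

\step{(iv) Zeros of $b$.} The zeros of $b$ are those of $F$, and $F\neq0$ for small and for large $\xi>0$. At a positive accumulation point of zeros, the first three derivatives of $F$ would vanish. Since $F'=\xi^{2+\gamma}(\xi^{-\gamma}H)'$, the function $H$ would agree there to third order with a positive multiple of $\xi^\gamma$. This contradicts $b=0$.
\end{proof}

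\section{Relative energy for the modified thin-film equation}\label{sec:energy}

From now on $\alpha,n,\gamma$ and $H$ are fixed as in Theorem \ref{thm:profile}, and $U$ is given by \eqref{eq:U} with $c=1$. This solution has infinite mass and energy, and it remains to realise its singularity in \eqref{eq:PDE}.

Assume that $\bar B_3\subset\Omega$. Let $v$ be radial, smooth and positive on $\bar\Omega\setminus\{0\}$, and equal to $H_\infty|x|^\gamma$ on $B_3$. Let $\chi\in C_c^\infty(B_{3/2})$ be radially non-increasing with $\chi=1$ on $B_1$. We set
\[
V(t,x)=v(x)+\chi(x/2)\bigl(U(t,x)-v(x)\bigr),\qquad m(t,x,u)=\min\bigl\{\max\{u,\tfrac12V\},2V\bigr\}^n.
\]
By \eqref{eq:asymp}, $V\asymp(|x|+\rho)^\gamma$ for $\rho\leq1$, and $V(t)\to v$ uniformly and in $H^1(\Omega)$ as $t\nearrow0$. We study the modified problem
\begin{equation}\label{eq:mod}
\partial_tu+\dv\bigl(m(t,x,u)\Psi(\nabla\Delta u)\bigr)=0,\qquad t_0<t<0,
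\end{equation}
with the boundary conditions of \eqref{eq:PDE} and a radial initial value in $C^1(\bar\Omega)$. Its weak solutions conserve mass and satisfy
\begin{equation}\label{eq:EDE}
E[u(t)]+\int_{t_0}^tD\dd t'=E[u(t_0)],\qquad D=\int_\Omega m|\nabla\Delta u|^p\dd x.
\end{equation}
In the variables $s=-\log\rho$, $\xi=x/\rho$ and $\hat u=\rho^{-\gamma}u$, the equation reads
\[
\partial_s\hat u=\gamma\hat u-\xi\cdot\nabla\hat u-\dv\bigl(\hat m\Psi(\nabla\Delta\hat u)\bigr),
\]
where $\hat m\asymp H^n$ for $|\xi|\leq2e^s$. Fix $\xi_*\geq2$ larger than all zeros of $b$. We always assume that the initial time $s_0$ satisfies $e^{s_0}\geq3\xi_*$.

\subsection{Existence, uniqueness and regularity}
For $z\in\R^2$ let $\varphi_z(r)=(|z|+r)^{\alpha-1}r^2$. This function is convex in $r\geq0$, and $\varphi_z(r)/r^2$ is non-increasing. We recall from \cite{DE} that
\begin{equation}\label{eq:DE}
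\bigl(\Psi(z+q)-\Psi(z)\bigr)\cdot q\asymp|\Psi(z+q)-\Psi(z)|\,|q|\asymp\varphi_z(|q|).
\end{equation}
Distinguishing the cases $r\leq\delta r'$ and $r>\delta r'$, one finds $r\varphi_z(r')/r'\leq\delta\varphi_z(r')+\delta^{-1}\varphi_z(r)$ for $\delta\in(0,1)$.

Now let $m_1\asymp m_2$, $\vartheta=|m_1/m_2-1|$ and $j=m_1\Psi(z+q)-m_2\Psi(z)$. Since $\varphi_z(\vartheta|z|)\asymp\vartheta^2|z|^p$, the last two inequalities imply
\begin{equation}\label{eq:flux}
\begin{split}
j\cdot q&\geq m_2\bigl(c_0\varphi_z(|q|)-C\vartheta^2|z|^p\bigr),\\
|j|\,r&\leq m_2\bigl(\delta\varphi_z(|q|)+\delta\vartheta^2|z|^p+C_\delta\varphi_z(r)\bigr),\qquad r\geq0.
\end{split}
\end{equation}

The energy does not control the value of $u$ at the origin. The next lemma, which uses $p<2$, makes up for this.

\begin{lemma}\label{lem:origin}
There is $\nu\in(0,1)$ such that, for every radial weak solution to \eqref{eq:mod}, the function $\mathcal N(s)=\int\chi|\xi|^{-\nu}|\nabla\hat u|^2\dd\xi$ satisfies, in the integrated sense,
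\[
\mathcal N'+\mathcal N+c_0\int_{B_1}|\xi|^{-\nu}|\nabla\Delta\hat u|^p\dd\xi\leq C\bigl(1+\|\nabla\hat u\|_{L_2(B_2)}\bigr)\bigl(1+\|\hat u\|_{W^3_p(B_2)}^p\bigr).
\]
Moreover, $[\hat u(s)]_{C^{\nu/2}(\bar B_1)}\leq C\mathcal N(s)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\nu\leq\frac{2-p}2$ and $\omega=\chi\,(|\xi|^2+\delta^2)^{-\nu/2}$. Testing with $-\dv(\omega\nabla\hat u)$ gives
\begin{equation}\label{eq:weighted}
\frac12\frac{\mathrm d}{\mathrm ds}\int\omega|\nabla\hat u|^2=\int\bigl(\gamma\omega+\tfrac12\xi\omega'\bigr)|\nabla\hat u|^2-\int\hat m\Psi\bigl((\Delta\hat u)'\bigr)\bigl[\omega(\Delta\hat u)'+\omega'\Delta\hat u+(\omega'\hat u')'\bigr].
\end{equation}
On $B_1$, the last two terms in the bracket are bounded by $C\nu\omega G$, where $G=|\Delta\hat u|/\xi+|\hat u'|/\xi^2$. We claim that, uniformly in $\delta$ and $\nu$,
\[
\int_{B_1}\omega G^p\leq C\int_{B_1}\omega|\nabla\Delta\hat u|^p+C\|\hat u\|_{W^3_p(B_2)}^p.
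\]
For the first summand of $G$ this is Hardy's inequality. It follows by integration by parts from $(\omega\xi^{2-p})'\geq\frac{2-p}2\omega\xi^{1-p}$. The second summand reduces to the first by Minkowski's inequality, since $\hat u'(\xi)/\xi=\int_0^1\Delta\hat u(r\xi)\,r\dd r$ and $\omega$ is non-increasing.

For small $\nu$ these terms can therefore be absorbed. The flux terms outside $B_1$ are bounded by $C\|\hat u\|^p_{W^3_p(B_2)}$. Finally, $\omega'\leq0$, and $W^2_p\subset L_\infty$ gives $\int\omega|\nabla\hat u|^2\leq C\|\nabla\hat u\|_{L_2(B_2)}\|\hat u\|_{W^3_p(B_2)}$. Now let $\delta\to0$. The H\"older bound is the Cauchy--Schwarz inequality along a radius.
\end{proof}

\begin{proposition}\label{prop:wp}
For every radial $u(t_0)\in C^1(\bar\Omega)$, problem \eqref{eq:mod} has a unique weak solution on $[t_0,0)$. It is radial and continuous, and $u(t)$ depends continuously on $u(t_0)$ in $H^1(\Omega)$. If $\frac12V\leq u\leq2V$, then $u$ is the only positive weak solution to \eqref{eq:PDE} with this initial value.
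\end{proposition}

\begin{proof}
\textbf{(i) Existence.} On $[t_0,t_1]$ with $t_1<0$, the mobility lies between positive constants. We subtract the mean and use the radial mean-free functions in $W^3_{p,B}\subset H^1(\Omega)$ as a Gelfand triple, with inner product $\int\nabla u\cdot\nabla\phi$. For radial $\tilde u\in L_2((t_0,t_1)\times\Omega)$, the form
\[
\int_\Omega m(t,x,\tilde u)\Psi(\nabla\Delta u)\cdot\nabla\Delta\phi\dd x
\]
is measurable in $t$, monotone, hemicontinuous, and bounded and coercive with exponent $p$. The associated Cauchy problem thus has a unique solution \cite[Section III.4]{Show}. The map $\tilde u\mapsto u$ is continuous in $L_2$ by \eqref{eq:flux} and dominated convergence. Its range is relatively compact by \eqref{eq:EDE} and the Aubin--Lions lemma. Schauder's theorem gives a fixed point. Averaging over rotations extends the weak formulation to non-radial test functions. Continuity follows from Lemma \ref{lem:origin} and radial symmetry.

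\step{(ii) Uniqueness.} Let $z$ be the difference between $u$ and another weak solution, not necessarily radial. Its mean is constant in time. The function $r\mapsto(\int_0^{2\pi}z(re^{i\phi})^2\dd\phi)^{1/2}$ is a radial $H^1$-function, so its square is at most $Cr^{-\nu}\|z\|_{H^1}^2$. Since $|\nabla\Delta u|$ is radial, \eqref{eq:flux} yields
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla z\|_{L_2}^2\leq C\int_\Omega z^2|\nabla\Delta u|^p\dd x\leq C\|z\|_{H^1}^2\int_\Omega|x|^{-\nu}|\nabla\Delta u|^p\dd x.
\]
The last factor is integrable on $[t_0,t_1]$ by Lemma \ref{lem:origin}. Gronwall's lemma gives uniqueness and continuous dependence. The same argument applies to positive weak solutions to \eqref{eq:PDE}.
\end{proof}

\subsection{Comparison with the self-similar solution}
For $i=0,1,2$, let $\omega_i$ be a smooth positive radial weight which is constant on $B_{2\xi_*}$ and equals $|\xi|^{-2\gamma-i\sigma}$ outside $B_{3\xi_*}$. Put $\zeta=\chi(\cdot/2\xi_*)$. Let $Y_i$ be the Hilbert space of radial functions on $\R^2$ with norm
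\[
\|w\|_i^2=\int\omega_i|\nabla w|^2\dd\xi+\Bigl(\int\zeta w\dd\xi\Bigr)^2.
\]
Since $\gamma>0$, the inequalities of Poincar\'e and Hardy give
\begin{equation}\label{eq:Hardy}
\int\frac{\omega_iw^2}{1+|\xi|^2}\dd\xi+\sup_{|\xi|\geq1}\omega_iw^2\leq C\|w\|_i^2.
\end{equation}
In particular, radial $C_c^\infty$-functions are dense in $Y_i$. For a solution to \eqref{eq:mod} we define
\[
w=\chi(e^{-s}\xi)(\hat u-H),\qquad q=(\Delta w)',\qquad\mathcal D_i=\int_{|\xi|<e^s}\omega_iH^n\varphi_b(|q|)\dd\xi,\qquad f=(1+D)\frac{\mathrm dt}{\mathrm ds}.
\]
By \eqref{eq:EDE}, $\int_{s_0}^\infty f\dd s\leq|t_0|+E[u(t_0)]$.

\begin{proposition}[Relative-energy inequality]\label{prop:rel}
For initial values in a bounded subset of $H^1(\Omega)$ and $i=0,1$, we have
\begin{equation}\label{eq:rel}
\frac{\mathrm d}{\mathrm ds}\|w\|_i^2+i\sigma\|w\|_i^2+c_0\mathcal D_i\leq C\|w\|_{i+1}^2+Ce^{-i\sigma s}f,
\end{equation}
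with constants independent of $s_0$.
\end{proposition}

\begin{proof}
With $j=\hat m\Psi(\nabla\Delta\hat u)-H^n\Psi(\nabla\Delta H)$, we have
\[
\partial_sw=\gamma w-\xi\cdot\nabla w-\chi(e^{-s}\xi)\dv j.
\]
We test with $-\dv(\omega_i\nabla w)$, as in \eqref{eq:weighted}.

\step{(i) Transport.} Outside $B_{3\xi_*}$ we have $2\gamma\omega_i+\xi\omega_i'=-i\sigma\omega_i$. So the contribution of the first two terms to $\frac{\mathrm d}{\mathrm ds}\|w\|_i^2$ is at most $-i\sigma\|w\|_i^2+C\|w\|_{i+1}^2$.

\step{(ii) The cut-off region.} In the original variables, $|\xi|\geq e^s$ corresponds to the annulus $1\leq|x|\leq\frac32$. There $m\asymp1$, the function $U$ is bounded in $C^3$, and the radial function $u$ satisfies $\|u\|^p_{W^3_p}\leq C(1+D)$. The weighted energy density equals $\rho^{i\sigma}|x|^{-2\gamma-i\sigma}|\nabla(\chi(u-U))|^2\dd x$. Hence the flux terms from this region are bounded by $Ce^{-i\sigma s}f$.

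\step{(iii) The main flux term.} On $|\xi|<e^s$ we have $|\hat m/H^n-1|\leq C|w|/H$. By \eqref{eq:asymp},
\begin{equation}\label{eq:slow}
H^{n-2}|b|^p\asymp H^n|b|^{\alpha-1}\xi^{-6}\asymp\xi^{-\sigma-2},\qquad\xi\geq\xi_*.
\end{equation}
Thus \eqref{eq:flux} and \eqref{eq:Hardy} give $-\int_{|\xi|<e^s}\omega_ijq\leq-c_0\mathcal D_i+C\|w\|_{i+1}^2$.

\step{(iv) Derivatives of the weight.} These terms are supported in $\xi\geq2\xi_*$ and bounded by $C\omega_i|j|G$, where $G=|\Delta w|/\xi+|w'|/\xi^2$. For $\eta\in(0,\frac12)$ and $I=[(1-\eta)\xi,\xi]$, one-dimensional interpolation gives
\[
G(\xi)\leq\frac1{|I|}\int_I\bigl(C\eta|q|+C_\eta\xi^{-3}|w|\bigr)\dd r.
\]
On $I$, each of $\omega_i$, $H$ and $|b|$ varies by a bounded factor. We use Jensen's inequality, the bound $\varphi_b(r)\leq|b|^{\alpha-1}r^2$, \eqref{eq:slow} and \eqref{eq:Hardy} to get
\[
\int_{2\xi_*<|\xi|<e^s}\omega_iH^n\varphi_b(G)\dd\xi\leq C\eta\mathcal D_i+C_\eta\|w\|_{i+1}^2.
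\]
Now apply the second inequality in \eqref{eq:flux} with $r=G$. Choosing first $\delta$ and then $\eta$ small, we absorb the multiples of $\mathcal D_i$.

\step{(v) The mean value.} The derivative of $(\int\zeta w)^2$ contains the flux term $2\int\zeta w\int j\zeta'$. Since $|b|\asymp1$ on the support of $\zeta'$, it is controlled by \eqref{eq:flux} with $r=|\int\zeta w|$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Consider a sequence of solutions to \eqref{eq:mod} along which $s_0\to\infty$, $u(t_0)\to v$ in $H^1(\Omega)$ and
\[
\|w(s_0)\|_0+\|w(s_0)\|_{C^1(\bar B_2)}+\int_{s_0}^\infty\|w\|_1^2\dd s\longrightarrow0.
\]
Then $\sup_{[t_0,0)\times\Omega}|u/V-1|\to0$, and $w(s)$ is bounded in $C^{\nu/2}(\bar B_1)$, uniformly in $s$.
\end{lemma}

\begin{proof}
The mobility is uniformly bounded, so \eqref{eq:EDE} implies $\|u(t)-u(t_0)\|_{(W^1_p)'}\leq C|t_0|^{1/p}$. Hence $u(t)\rightharpoonup v$ in $H^1(\Omega)$ for any choice of times $t\in[t_0,0)$. Since $E[u(t_0)]\to E[v]$, lower semicontinuity in \eqref{eq:EDE} yields
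\[
\sup_t\|u(t)-v\|_{H^1}+\int_{s_0}^\infty f\dd s\longrightarrow0.
\]
By radial symmetry, $u/V\to1$ uniformly on $\{|x|\geq1\}$.

Next, \eqref{eq:rel} with $i=0$ gives $\sup_s\|w\|_0^2+\int\mathcal D_0\dd s\to0$. By \eqref{eq:Hardy}, $u/V\to1$ uniformly on $\{\rho\leq|x|\leq1\}$.

Finally, $|q|^p\leq C(|b|^p+\varphi_b(|q|))$, so $\int_s^{s+1}\|\hat u\|_{W^3_p(B_2)}^p$ is uniformly bounded. Lemma \ref{lem:origin} gives the H\"older bound. Together with $\sup_s\|w\|_0\to0$, it implies that $w\to0$ uniformly on $B_1$.
\end{proof}

\section{Finite-time rupture}\label{sec:rupture}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $N\geq3$, $0<\alpha<\alpha_0(N)$ and $2\leq n\leq N$; for instance, $n=\alpha+2$. Let $\gamma\in(0,\frac1{2n+1})$ be as in Theorem \ref{thm:profile} and $\sigma=1+3\alpha-(n+\alpha-1)\gamma$. Let $\Omega$ be any disc centred at the origin, $\bar u\in C^\infty(\bar\Omega)$ positive and radial, and $\eps>0$.

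Then there are $T\in(0,\eps)$ and a positive radial $u_0\in C^\infty(\bar\Omega)$ with
\[
u_0=\bar u\quad\text{outside }B_\eps,\qquad\|u_0-\bar u\|_{H^1(\Omega)}<\eps,
\]
such that \eqref{eq:PDE} has a unique positive weak solution $u$ on $[0,T)$, and
\[
C^{-1}\bigl(|x|+(T-t)^{1/\sigma}\bigr)^\gamma\leq u(t,x)\leq C\bigl(|x|+(T-t)^{1/\sigma}\bigr)^\gamma,\qquad0\leq t<T,\ x\in\bar\Omega.
\]
In particular, the film ruptures at time $T$, at the origin only. The solution is continuous, and $(T-t)^{-\gamma/\sigma}u(t,(T-t)^{1/\sigma}\,\cdot)$ converges locally uniformly to a rescaling of $H$ as $t\nearrow T$.
\end{theorem}

The proof compares \eqref{eq:mod} with the radial linearised equation
\begin{equation}\label{eq:lin}
\partial_s\psi=\gamma\psi-\xi\cdot\nabla\psi-\dv j_\psi,\qquad j_\psi=\alpha H^n|b|^{\alpha-1}(\Delta\psi)'+nH^{n-1}\Psi(b)\psi.
\end{equation}
Its leading coefficient is singular at the zeros of $b$, so we justify the linearisation by compactness.

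Call a radial, compactly supported $\phi\in H^1(\R^2)$ \emph{admissible} if $\int|b|^{\alpha-1}|\nabla\phi|^2<\infty$. As $b$ has finitely many zeros, such functions are dense among the radial $L_2$-functions. A \emph{solution} to \eqref{eq:lin} is a weakly continuous $Y_1$-valued function which satisfies the equation against admissible test functions, and for which
\[
\mathcal D[\psi]=\int\omega_1H^n|b|^{\alpha-1}|\nabla\Delta\psi|^2\dd\xi
\]
is integrable on compact time intervals.

Since $\omega_1$ is constant near the zeros of $b$, the time averages of $\dv(\omega_1\chi(\cdot/r)\nabla\psi)$ are admissible for large $r$, and so is $\zeta$. We repeat the proof of Proposition \ref{prop:rel} with $|b|^{\alpha-1}(\cdot)^2$ in place of $\varphi_b$. The terms with derivatives of $\chi(\cdot/r)$ are bounded by tails of convergent integrals and vanish as $r\to\infty$. This gives
\begin{equation}\label{eq:linenergy}
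\frac{\mathrm d}{\mathrm ds}\|\psi\|_1^2+\sigma\|\psi\|_1^2+c_0\mathcal D[\psi]\leq C\|\psi\|_2^2.
\end{equation}
In particular, solutions to \eqref{eq:lin} are determined by their initial values.

\begin{lemma}[Linearisation]\label{lem:lin}
Let $w_k$ belong to solutions to \eqref{eq:mod} whose initial values are bounded in $H^1(\Omega)$. Suppose that
\[
\delta_k\to0,\qquad e^{-\sigma s_k/2}=o(\delta_k),\qquad\|w_k(s_k)\|_1=O(\delta_k).
\]
Then a subsequence of $\psi_k=w_k(s_k+\cdot)/\delta_k$ converges to a solution to \eqref{eq:lin}, weakly in $Y_1$ at every time $s\geq0$ and strongly in $L_{2,\mathrm{loc}}([0,\infty);Y_2)$. The same holds for a sequence of solutions to \eqref{eq:lin} with bounded initial values in $Y_1$.
\end{lemma}

\begin{proof}
\textbf{(i) Bounds.} We work on a bounded time interval. By \eqref{eq:rel}, $\psi_k$ is bounded in $L_\infty(Y_1)$ and $\int\mathcal D_1\dd s=O(\delta_k^2)$. Put
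\[
q_k=(\Delta w_k)',\qquad A_k=\frac{\Psi(b+q_k)-\Psi(b)}{q_k},
\]
with $A_k=\Psi'(b)$ where $q_k=0$. By \eqref{eq:DE}, $A_k\asymp(|b|+|q_k|)^{\alpha-1}\leq|b|^{\alpha-1}$. On every bounded space-time cylinder, $A_k^{1/2}q_k/\delta_k$ is therefore bounded in $L_2$. H\"older's inequality gives
\[
\iint\Bigl|\frac{q_k}{\delta_k}\Bigr|^p\leq\Bigl(\iint\frac{\varphi_b(|q_k|)}{\delta_k^2}\Bigr)^{p/2}\Bigl(\iint(|b|+|q_k|)^p\Bigr)^{1-p/2}\leq C.
\]
So $\psi_k$ is bounded in $L_p(W^3_{p,\mathrm{loc}})$. Along a subsequence, $q_k\to0$ and $A_k\to\alpha|b|^{\alpha-1}$ almost everywhere.

\step{(ii) Compactness.} The flux in the equation for $\psi_k$ is
\begin{equation}\label{eq:fluxk}
\hat m_kA_k\frac{q_k}{\delta_k}+\frac{\hat m_k-H^n}{\delta_k}\Psi(b).
\end{equation}
By (i), $s\mapsto\int\psi_k\phi$ is bounded in $H^1$ for every admissible $\phi$. Hence a subsequence converges weakly in $Y_1$ at every time, to a weakly continuous $\psi$. By Rellich's theorem it converges in $L_p(L_{2,\mathrm{loc}})$, and by interpolation in $L_p(H^1_{\mathrm{loc}})$. Since $\psi_k$ is bounded in $L_\infty(Y_1)$ and $\omega_2/\omega_1\to0$ at infinity, it converges in $L_2(Y_2)$.

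\step{(iii) Identification of the limit.} By Egorov's theorem, the weak local $L_2$-limit of $A_k^{1/2}q_k/\delta_k$ is $(\alpha|b|^{\alpha-1})^{1/2}(\Delta\psi)'$. Lower semicontinuity gives $\int\mathcal D[\psi]\dd s<\infty$. For admissible $\phi$, the functions $\hat m_kA_k^{1/2}\phi'$ converge strongly in $L_2$ by dominated convergence. Moreover, $(\hat m_k-H^n)/\delta_k\to nH^{n-1}\psi$ locally in $L_2$, because the mobility is Lipschitz and equals $\hat u^n$ near $\hat u=H$. So we may pass to the limit in \eqref{eq:fluxk}, tested with $\phi'$.

For solutions to \eqref{eq:lin} the argument is the same, with \eqref{eq:linenergy} in place of \eqref{eq:rel}.
\end{proof}

\begin{lemma}\label{lem:spectrum}
Equation \eqref{eq:lin} has a solution for every initial value in $Y_1$. The map $\mathcal L\colon\psi(0)\mapsto\psi(1)$ is a bounded operator on $Y_1$ with essential spectral radius at most $e^{-\sigma/2}$.
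\end{lemma}

\begin{proof}
For radial $\psi(0)\in C_c^\infty$, apply Lemma \ref{lem:lin} to solutions with $w(s_0)=e^{-\sigma s_0/4}\psi(0)$ and $s_0\to\infty$. General initial values and the boundedness of $\mathcal L$ follow by density and \eqref{eq:linenergy}.

Let $\psi_k(0)\rightharpoonup0$ with $\|\psi_k(0)\|_1\leq1$. By Lemma \ref{lem:lin} and uniqueness, $\psi_k\to0$ in $L_2((0,1);Y_2)$. Then \eqref{eq:linenergy} gives $\limsup\|\mathcal L\psi_k(0)\|_1\leq e^{-\sigma/2}$. In a Hilbert space, this bounds the distance of $\mathcal L$ to the compact operators by $e^{-\sigma/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i) Reduction.} Points in the plane have zero $H^1$-capacity. So there is a radial $\phi\in C_c^\infty(B_\eps\cap\Omega;[0,1])$, equal to $1$ near the origin, such that $v=(1-\phi)\bar u+\phi|x|^\gamma$ satisfies $\|v-\bar u\|_{H^1}<\frac\eps2$. The equation is invariant under
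\[
u\mapsto Mu(M^{n+\alpha-1}r^{1+3\alpha}t,\,rx),\qquad M,r>0.
\]
After such a rescaling, $\Omega$ and $v$ are as in Section \ref{sec:energy}. By Proposition \ref{prop:wp} and Lemma \ref{lem:pointwise}, it suffices to find solutions to \eqref{eq:mod} that satisfy the hypotheses of that lemma, have smooth initial values equal to $v$ outside $B_3$, and satisfy $\|w(s)\|_1\to0$ as $s\to\infty$.

\step{(ii) Initial values.} By Lemma \ref{lem:spectrum}, we can choose $\lambda\in(e^{-\sigma/2},1)$ such that $\mathcal L$ has no spectrum of modulus $\lambda$. The spectral projection $\Pi$ for the spectrum of modulus larger than $\lambda$ has a finite-dimensional range $\mathcal E$, and
\begin{equation}\label{eq:stable}
\|\mathcal L^l(1-\Pi)\|=o(\lambda^l),\qquad l\to\infty.
\end{equation}
Put $\mathbb B=\lambda^{-1}\mathcal L|_{\mathcal E}$. Fix a norm on $\mathcal E$ and $\eta>0$ such that $|\mathbb B^{-1}|\leq(1+2\eta)^{-1}$.

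By density, there is a linear map $\iota$ from $\mathcal E$ to the radial $C_c^\infty$-functions with $\Pi\iota=\mathrm{id}$. The profile $H$ is smooth where $b\neq0$. So, for each $s_0$, mollification provides a radial $\phi_0$ supported in $B_{2\xi_*}$ with $\|\phi_0\|_{C^1}\leq1$ and $H+\lambda^{s_0}\phi_0\in C^\infty$. For $a\in\mathcal E$ with $|a|\leq1$ and large $s_0$, we solve \eqref{eq:mod} with
\[
u(t_0)=V(t_0)+\rho^\gamma w(s_0,\cdot/\rho),\qquad w(s_0)=\lambda^{s_0}\bigl(\phi_0+\iota(a-\Pi\phi_0)\bigr),\qquad\rho=e^{-s_0}.
\]
These initial values are smooth and have all the properties required of initial values in (i), uniformly in $a$. Define
\[
W_l=\lambda^{-s_0-l}w(s_0+l),\qquad a_l=\Pi W_l,\qquad l=0,1,2,\dots
\]
Then $a_0=a$, and each $a_l$ is continuous in $a$. By \eqref{eq:rel},
\begin{equation}\label{eq:growth}
\|W_0\|_1\leq C,\qquad\lambda^{-s}\|w(s)\|_1\leq C(1+\|W_l\|_1)\quad\text{for }l\leq s-s_0\leq l+1.
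\end{equation}

\step{(iii) Control of the stable part.} We claim that there is $M$ such that, for all large $s_0$, all $a$ and all $l$,
\begin{equation}\label{eq:claim}
|a_0|,\dots,|a_l|\leq1\qquad\Longrightarrow\qquad\|W_l\|_1\leq M.
\end{equation}
Otherwise, for each $M=k\in\mathbb N$ there is a counterexample with $s_0$ so large that $k\lambda^{s_0}\leq\frac1k$. Let $l_k$ be its first index with $\|W_{l_k}\|_1>k$. By \eqref{eq:growth}, $l_k\to\infty$.

Put $s_k=s_0+l_k$, $\delta_k=k\lambda^{s_k}$ and $\psi_k=w_k(s_k+\cdot)/\delta_k$. Then $\|\psi_k(0)\|_1>1$. For each fixed $l\geq1$ we have $\|\psi_k(-l)\|_1\leq\lambda^{-l}$ and $\Pi\psi_k(-l)\to0$. Lemma \ref{lem:lin} and a diagonal argument give a limit $\psi$ that solves \eqref{eq:lin} on $(-\infty,0]$, with
\[
\|\psi(-l)\|_1\leq\lambda^{-l},\qquad\Pi\psi(-l)=0,\qquad l\geq1.
\]
By \eqref{eq:stable}, $\psi=0$. Hence $\psi_k\to0$ in $L_2((-1,0);Y_2)$, and \eqref{eq:rel} yields
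\[
1<\|\psi_k(0)\|_1^2\leq e^{-\sigma}\lambda^{-2}+o(1).
\]
This contradicts $\lambda>e^{-\sigma/2}$.

\step{(iv) Control of the unstable part.} Let $r_l(a)=a_{l+1}-\mathbb Ba_l$. For all large $s_0$ we have
\begin{equation}\label{eq:error}
\|W_l\|_1\leq M\qquad\Longrightarrow\qquad|r_l(a)|\leq\eta.
\end{equation}
Indeed, along any sequence with $s_0\to\infty$ and $\|W_l\|_1\leq M$, Lemma \ref{lem:lin} gives a subsequence with $W_l\rightharpoonup W$ and $W_{l+1}\rightharpoonup\lambda^{-1}\mathcal LW$. Since $\Pi$ has finite rank, $r_l\to0$.

Let $\bar r_l$ be the radial retraction of $r_l$ onto the closed ball of radius $\eta$. The map
\[
a\mapsto-\sum_{l\geq0}\mathbb B^{-l-1}\bar r_l(a)
\]
is continuous on the closed unit ball of $\mathcal E$, and its values have norm at most $\frac12$. Let $a$ be a fixed point, given by Brouwer's theorem. We show by induction that
\[
a_l=-\sum_{i\geq l}\mathbb B^{l-i-1}\bar r_i(a).
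\]
This holds for $l=0$. If it holds up to $l$, then $|a_0|,\dots,|a_l|\leq\frac12$. By \eqref{eq:claim} and \eqref{eq:error} we get $r_l=\bar r_l$, which is the formula for $l+1$.

Thus $|a_l|\leq\frac12$ for all $l$. By \eqref{eq:claim} and \eqref{eq:growth}, $\|w(s)\|_1\leq C\lambda^s$ for all $s\geq s_0$, with $C$ independent of $s_0$. So these solutions have the properties listed in (i). Taking $s_0$ large, translating time and undoing the rescaling, we obtain the theorem.
\end{proof}

\appendix
\section{Positivity in one dimension}\label{app}

The following elementary bound shows that, for $n>3$ and small $\alpha$, Theorem \ref{thm:main} has no one-dimensional counterpart.

\begin{proposition}\label{prop:1d}
Let $\alpha>0$ and $n\geq5\alpha+3$. Every positive weak solution to \eqref{eq:PDE} on a bounded interval $\Omega\subset\R$ satisfies $u(t,x)\geq C^{-1}e^{-Ct}$, where $C$ depends only on $\alpha$, $n$, $\Omega$ and $u_0$.
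\end{proposition}

\begin{proof}
Fix $x$ and a small $\delta>0$. Suppose that $u(\cdot,x)$ reaches $\delta$ for the first time at $t_2$, and let $t_1<t_2$ be the last earlier time at which it equals $2\delta$. The energy bounds $u(t)$ in $C^{1/2}$. So there is an interval $I\ni x$ of length $c_0\delta^2$ on which $u(t)$ oscillates by at most $\frac\delta4$, for every $t$.

Test the equation with $0\leq\phi\in C_c^\infty(I)$ such that $\int\phi=1$ and $|\phi'|\leq C\delta^{-4}$. H\"older's inequality and the energy identity give
\[
\frac\delta2\leq C\delta^{-4}\int_{t_1}^{t_2}\int_Iu^n|\partial_x^3u|^\alpha\dd x\dd t\leq C\delta^{-4}E[u_0]^{\alpha/p}\bigl(\delta^{n+2}(t_2-t_1)\bigr)^{1/p}.
\]
Hence $t_2-t_1\geq c_0\delta^{5\alpha+3-n}\geq c_0$. Each halving of $u(\cdot,x)$ therefore takes at least a fixed time.
\end{proof}

\end{document}
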